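\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage[nameinlink,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\kk}{\mathbf{k}}

\title{Colored cocircuits and pure $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stanley conjectured that the $h$-vector of a matroid is a pure $O$-sequence. We prove this for the dual of the truncation of any graphic matroid, for a version of this matroid with terminals, and for every single-element deletion of a cotransversal matroid. The result also holds for all series extensions of these matroids, and it extends theorems of Merino and Oh. In each case we color the cocircuits of the dual matroid, and obtain an artinian monomial ideal with the same graded Betti numbers as the Stanley--Reisner ideal. We also show that such colorings do not exist for the duals of all transversal matroids.
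\end{abstract}
\maketitle

\section{Introduction}
A finite, nonempty set of monomials that is closed under taking divisors is called an \textit{order ideal}. It is \textit{pure} if its maximal elements have a common degree, and the list recording how many of its monomials have each degree is then a \textit{pure $O$-sequence}. Stanley proved that the $h$-vector of the independence complex of a matroid is the Hilbert function of an artinian level algebra. In 1977 he conjectured that the algebra can be chosen to be monomial, that is, that the $h$-vector is a pure $O$-sequence \cite{stanley77}.

Two of the principal cases of the conjecture are due to Merino \cite{merino}, who used chip firing to treat cographic matroids, and to Oh \cite{oh13}, who used generalized permutohedra to treat cotransversal matroids. It is also known for paving matroids \cite{MNRV}, positroids \cite{HLO}, coned graphs \cite{kook}, matroids of corank two \cite{DKK} and matroids of rank at most four \cite{HSZ,KS}. Merino's theorem has recently been extended to matroids with a cycle system \cite{CDMPY}; see also \cite{oh26}.

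There is an asymmetry in how the conjecture responds to changing the rank. The truncation of any matroid satisfies it \cite{CKV}. Truncating the \textit{dual} matroid is another matter, since the order ideal must then lose a variable while its top degree goes up. A variable is likewise lost when an element is deleted. Every gammoid is a restriction of a cotransversal matroid, so deletion is what stands between Oh's theorem and the conjecture for gammoids, among them the transversal matroids.

Here we show how to remove one variable in the settings of both Merino and Oh. Our main result is the following.

\begin{theorem*}
Let $N$ be one of the matroids below, or a series extension of one of them.
\begin{enumerate}
\item The matroid on the edges of a connected graph, with a chosen set of at least two terminal vertices, in which a set is independent if its removal leaves either a connected graph or two components that each contain a terminal.
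\item The dual of the truncation of the matroid of a nonzero real matrix having at most one positive and at most one negative entry in each column.
\item A single-element deletion of a cotransversal matroid.
\end{enumerate}
Then there is an artinian monomial ideal with the same graded Betti numbers as the Stanley--Reisner ideal of $N$. In particular, the $h$-vector of $N$ is a pure $O$-sequence.
\end{theorem*}

With two terminals, (1) gives the cographic matroids. When every vertex is a terminal it gives the dual of the truncation of a graphic matroid. For the complete graph on at least five vertices this has both $U_{2,4}$ and $M(K_4)$ as minors, so it is neither binary nor a gammoid. The matrices in (2) represent the frame matroids of gain graphs with positive real gains \cite{zaslavsky}.

We do not settle Stanley's conjecture, nor its special case for gammoids. Indeed, we prove in \cref{thm:obstruction} that the colorings used in our proof cannot reach all transversal matroids, or the duals of all iterated truncations of graphic matroids.

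\subsection{Algebraic Motivation}
The following picture explains our definitions, although the proofs do not depend on it. The Stanley--Reisner ideal of $N$ has one squarefree generator for each circuit. Suppose we split each variable $x_e$ into several variables $x_{e,c}$ and decide, circuit by circuit, which of them to use. For special choices the Betti numbers do not change, and one obtains a \textit{separation} of the ideal in the sense of \cite{FGH}. The ideal of the external activity complex of Ardila and Boocher \cite{AB} is of this kind: it gives one element of each circuit a different color from the rest. So are the oriented matroid ideals of Novik, Postnikov and Sturmfels \cite{NPS} in the generic case, where the colors are signs.

Having split the variables, we can merge them in a second way, remembering $c$ and forgetting $e$. If this yields an artinian ideal in the correct number of variables, then its standard monomials form the order ideal that Stanley asks for. Mohammadi and Shokrieh \cite{MS} use such a specialization to pass from an oriented matroid ideal to the parking function ideal of a graph \cite{PS}, and \cref{thm:criterion} is an axiomatic form of their argument. Our coloring of a transversal matroid is a matching field of the kind introduced by Sturmfels and Zelevinsky \cite{SZ}. Our main work is to carry these colorings through a truncation.

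\subsection{Organization}
We fix notation in \cref{sec:background}. Colorings are defined in \cref{sec:colorings}, where we show that they produce pure $O$-sequences. \Cref{sec:framed} introduces framed colorings and constructs two families of them. In \cref{sec:truncation} we truncate a framed coloring, first in an example and then in general, and deduce the main theorem. The obstruction to iterating this is in \cref{sec:obstruction}, and \cref{sec:questions} lists some questions.

\section{Matroids and $h$-vectors}\label{sec:background}
Our reference for matroids is \cite{oxley}. Throughout, $M$ is a matroid of rank $d$ on a set $E$ of size $n$, with rank function $\rk$ and closure operator $\cl$. The matroid whose $h$-vector we study is the dual $M^*$. A flat of $M$ has \emph{corank} $i$ if it has rank $d-i$, and a flat of corank one is a \emph{hyperplane}. The complements of the hyperplanes are the cocircuits of $M$, which are the circuits of $M^*$. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$.

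\subsection{Stanley--Reisner rings}
Fix a field $\kk$ and write $x^A=\prod_{e\in A}x_e$. The Stanley--Reisner ideal of $M^*$ is
\[
I_{M^*}=(x^{E\setminus H} : H \text{ a hyperplane of } M)\subset R=\kk[x_e:e\in E].
\]
The $h$-vector of $M^*$ is defined by writing the Hilbert series of $R/I_{M^*}$ as $\sum_i h_it^i/(1-t)^{n-d}$. A graded Cohen--Macaulay quotient of a polynomial ring is \emph{level} if the last module in its minimal free resolution is generated in a single degree.

\begin{theorem}[{\cite[Section~III.3]{stanleybook}}]\label{thm:level}
The ring $R/I_{M^*}$ is Cohen--Macaulay of codimension $d$, and it is level.
\end{theorem}

An artinian algebra is level exactly when its socle lies in one degree. For a quotient by a monomial ideal, the socle is spanned by the maximal standard monomials. Thus an artinian monomial algebra is level if and only if its standard monomials form a pure order ideal.

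\subsection{Principal truncations}
Let $F$ be a flat of positive rank. The \emph{principal truncation} $T_FM$ is obtained by adding an element freely to $F$ and then contracting it. The rank of a set $S$ in $T_FM$ is $\rk(S)-1$ if $F\subset\cl(S)$, and is $\rk(S)$ otherwise. The ordinary truncation is $T_EM$. The following facts can be read off from the rank function.

\begin{proposition}\label{prop:flats}
The bases of $T_FM$ are the independent sets $I$ of $M$ with $|I|=d-1$ and $F\not\subset\cl(I)$. The flats of corank $i$ in $T_FM$ are
\begin{enumerate}
\item the flats of corank $i$ in $M$ that contain $F$, and
\item the flats $X$ of corank $i+1$ in $M$ with $\rk(X\cup F)\geq\rk(X)+2$.
\end{enumerate}
\end{proposition}

The symbols $\rk$ and $\cl$ will always refer to $M$, never to $T_FM$.

\section{Colorings}\label{sec:colorings}
In this section we define a coloring by a condition on flats of corank two, and we show that this local condition is enough to control the Betti numbers.

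\subsection{Pencils}
\begin{definition}
A \emph{pencil} is a finite set $U$ partitioned into nonempty \emph{classes}, together with a function $\chi_A$ from $U\setminus A$ to a set of colors for each class $A$. Two classes $A$ and $B$ \emph{agree} if $\chi_A=\chi_B$ on $U\setminus(A\cup B)$. The pencil is \emph{connected} if the graph on its classes whose edges are the agreeing pairs is connected.
\end{definition}

To \emph{restrict} a pencil to a nonempty subset of $U$, intersect each class with that subset, discard the classes that become empty, and restrict the remaining functions.

\begin{lemma}\label{lem:pencil}
A connected pencil has the following properties.
\begin{enumerate}
\item Each of its restrictions is connected.
\item Let $A$ be a class, not the only one. If $\chi_B(e)$ is independent of $B\neq A$ for each $e\in A$, then the graph remains connected when the vertex $A$ is removed.
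\item Let $A,B,C$ be distinct classes. If $\chi_B(e)\neq\chi_C(e)$ for some $e\in A$, then $\chi_A(f)=\chi_C(f)$ for every $f\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ and $B'$ both agree with $A$, then $\chi_B=\chi_{B'}$ outside $A\cup B\cup B'$. Under the hypothesis of (2), the neighbors of $A$ therefore agree with each other, and any path through $A$ can be shortened to avoid it.

For (1), remove one element $e$ at a time. If the class of $e$ survives, no edge is lost. If that class is $\{e\}$, its neighbors agree with each other once $e$ is gone, and we shorten paths as before.

For (3), restrict to $\{e,f,g\}$ with $g\in C$. The resulting graph on three vertices is connected and does not join $B$ to $C$. Hence it joins $A$ to $C$.
\end{proof}

\subsection{Colorings and their ideals}
Suppose we are given a function $\phi_H$ on $E\setminus H$ for each hyperplane $H$ of $M$. If $G$ is a flat of corank two, the sets $H\setminus G$, for hyperplanes $H\supset G$, partition $E\setminus G$. With the functions $\phi_H$ they form the \emph{pencil at $G$}. We label its classes by the hyperplanes themselves.

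\begin{definition}\label{def:coloring}
A \emph{coloring} of a matroid $M$ of rank $d\geq1$ consists of a set $\mathcal{C}$ of $d$ colors and a function $\phi_H:E\setminus H\to\mathcal{C}$ for each hyperplane $H$, such that
\begin{itemize}
\item[(C1)] the pencil at every flat of corank two is connected, and
\item[(C2)] for every color $c$, some $\phi_H$ is the constant function with value $c$.
\end{itemize}
The \emph{ideal} of the coloring is
\[
J_\phi=\Big(\prod_{e\notin H}y_{\phi_H(e)} : H\text{ a hyperplane of }M\Big)\subset\kk[y_c:c\in\mathcal{C}].
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\phi$ be a coloring of $M$.
\begin{enumerate}
\item The ideal $J_\phi$ is artinian and has the same graded Betti numbers as $I_{M^*}$.
\item The standard monomials of $J_\phi$ form a pure order ideal, and their numbers in each degree are given by the $h$-vector of $M^*$.
\item For every basis $B$ of $M$, the colors $\phi_{\cl(B-e)}(e)$, $e\in B$, are distinct.
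\end{enumerate}
\end{theorem}
\begin{proof}
Let $\widetilde R=\kk[x_{e,c}:e\in E,\ c\in\mathcal{C}]$, and let $\widetilde J$ be generated by the monomials $m_H=\prod_{e\notin H}x_{e,\phi_H(e)}$. The substitutions $\pi(x_{e,c})=x_e$ and $\pi'(x_{e,c})=y_c$ carry $\widetilde J$ onto $I_{M^*}$ and $J_\phi$, respectively. Both kernels are generated by linear forms.

We first show that every syzygy of the monomials $\pi(m_H)$ is the image of a syzygy of the $m_H$. Write $[H]$ for the basis vector indexed by $H$. As for any monomial ideal, the syzygies are generated by those coming from pairs, namely
\[
\sigma(H,H')=x^{H\setminus H'}[H]-x^{H'\setminus H}[H'].
\]
Put $D=H\cap H'$. In $M/D$, a basis of $H\setminus D$ and a basis of $H'\setminus D$ are both bases of the truncation of $M/D$, so they are joined by a sequence of single exchanges. Taking closures gives a sequence of hyperplanes $H=H_0,\dots,H_s=H'$ containing $D$ in which consecutive terms meet in corank two. By (C1) we may insert further hyperplanes so that consecutive terms also agree. Then
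\[
\sigma(H,H')=\sum_{i=1}^{s}x^{(H_{i-1}\cap H_i)\setminus D}\,\sigma(H_{i-1},H_i).
\]
Since $H_{i-1}$ and $H_i$ agree, the least common multiple of $m_{H_{i-1}}$ and $m_{H_i}$ has exactly one variable for each $e\notin H_{i-1}\cap H_i$. The syzygy of this pair of monomials therefore maps to $\sigma(H_{i-1},H_i)$, as required.

It follows that $\Tor_1^{\widetilde R}(\widetilde R/\widetilde J,R)=0$. This is the first Koszul homology of $\widetilde R/\widetilde J$ with respect to a basis of the linear forms in $\ker\pi$, so that basis is a regular sequence on $\widetilde R/\widetilde J$; see \cite[Section~1.6]{BH}. Hence $\widetilde J$ has the same graded Betti numbers as $I_{M^*}$. By \cref{thm:level}, $\widetilde R/\widetilde J$ is Cohen--Macaulay of dimension $nd-d$.

By (C2), $J_\phi$ contains a power of each variable. The $nd-d$ linear forms generating $\ker\pi'$ are thus a system of parameters for $\widetilde R/\widetilde J$, and so are a regular sequence. This proves (1). The quotient by $J_\phi$ is then level, and its Hilbert series is $\sum_ih_it^i$ because it has $d$ variables. This proves (2).

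For (3), every cocircuit meets $B$, so the prime ideal $\pi^{-1}(x_e:e\in B)$ contains $\widetilde J$. It therefore contains a minimal prime $\mathfrak p$ of $\widetilde J$. As $\widetilde J$ is an unmixed monomial ideal, $\mathfrak p$ is generated by $d$ variables $x_{e,c}$, and each of these has $e\in B$. For $e\in B$, the containment $m_{\cl(B-e)}\in\mathfrak p$ forces $x_{e,c}\in\mathfrak p$ with $c=\phi_{\cl(B-e)}(e)$. These are then all the generators of $\mathfrak p$. Since $\pi'(\mathfrak p)$ contains the artinian ideal $J_\phi$, all $d$ colors occur among them.
\end{proof}

\begin{proposition}\label{prop:closure}
If $M$ has a coloring, then so does every parallel extension of $M$, and so does every restriction of $M$ to a spanning set.
\end{proposition}
\begin{proof}
For a parallel extension, give each new copy of an element the colors of the original. For a restriction it is enough to delete one element $e$ that is not a coloop. The hyperplanes of $M\setminus e$ are the sets $H-e$ of rank $d-1$, and we color them by restricting $\phi_H$. Each pencil of $M\setminus e$ is a restriction of a pencil of $M$, so (C1) holds by \cref{lem:pencil}(1).

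Suppose $\phi_H$ is constant with value $c$. If $H-e$ has rank $d-1$, it witnesses (C2) for $c$. Otherwise $H-e$ is a flat of corank two in $M$. Choose $H'\neq H$ agreeing with $H$ in the pencil at this flat. Then $e\notin H'$, so $H'$ is a hyperplane of $M\setminus e$, and $\phi_{H'}$ has value $c$ on $E\setminus(H\cup H')=(E-e)\setminus H'$.
\end{proof}

\section{Framed Colorings}\label{sec:framed}
To truncate a coloring we need it to be compatible with a distinguished basis.

\begin{definition}
Let $P=\{p_1,\dots,p_d\}$ be a basis of $M$. A coloring with colors $1,\dots,d$ is \emph{framed} by $P$ if the following hold.
\begin{itemize}
\item[(F1)] If $p_j\notin H$ then $\phi_H(p_j)=j$. If $p_j\in H$ then $j$ is not a value of $\phi_H$.
\item[(F2)] Let $C$ be a circuit meeting $P$, and let $e,f\in C$ be distinct. Then $\phi_H(e)$ is the same for all hyperplanes $H$ that contain $C\setminus\{e,f\}$ but not $e$.
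\end{itemize}
\end{definition}

Note that (F1) implies (C2), by taking $H=\cl(P-p_j)$. In both families below, $M$ is represented by vectors $v_e$ with $d$ coordinates, and $v_{p_j}$ spans the $j$th coordinate axis. A \emph{normal vector} of a hyperplane $H$ is a nonzero vector $u$ with $\langle v_e,u\rangle=0$ for all $e\in H$.

\subsection{Graphs and gain graphs}
Suppose each $v_e\in\mathbf{R}^d$ has at most one positive and at most one negative coordinate, and that $v_{p_j}$ is the $j$th unit vector. A nontrivial equation $\langle v_e,u\rangle=0$ then reads $u_i=0$ or $u_i=\gamma u_j$ with $\gamma>0$. Consequently, the solutions of any set of these equations have a basis of nonnegative vectors with disjoint supports. In particular, each hyperplane $H$ has a nonnegative normal vector $u$. For $e\notin H$, define $\phi_H(e)$ to be the unique index $j$ for which $(v_e)_j$ has the same sign as $\langle v_e,u\rangle$.

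\begin{proposition}\label{prop:gain}
This defines a coloring framed by $P$.
\end{proposition}
\begin{proof}
Let $G$ have corank two, and let $u^0,u^1$ be a basis of its annihilator consisting of nonnegative vectors with disjoint supports. Each hyperplane containing $G$ has a normal vector $u^s=(1-s)u^0+su^1$ with $0\leq s\leq1$. Order these hyperplanes by $s$. For $e\notin G$, the function $s\mapsto\langle v_e,u^s\rangle$ vanishes only at the parameter of $\cl(G+e)$. Consecutive hyperplanes therefore agree, which gives (C1).

Clearly $\phi_H(p_j)=j$ when $p_j\notin H$. If $p_j\in H$ then $u_j=0$, and a nonzero value of $\langle v_e,u\rangle$ cannot have the sign of $(v_e)_j$. This gives (F1).

Let $C$ be a circuit meeting $P$. Choose a basis of its annihilator with disjoint supports, and let $Z$ be the set of coordinates outside these supports. Each vector of $C$ is supported inside $Z$ or inside one of the supports. Since $C$ is a circuit, the same one of these sets serves for all of its vectors. Since $C$ meets $P$, that set is $Z$. The span of $C$ contains $\mathbf{R}^Z$, and so equals it. Now $C\setminus\{e,f\}$ spans a hyperplane in $\mathbf{R}^Z$. For $H$ as in (F2), the restriction of $u$ to $Z$ is thus determined up to a positive scalar, and so the sign of $\langle v_e,u\rangle$ is determined.
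\end{proof}

For a connected graph on $\{0,1,\dots,d\}$, represent the edge $ij$ by the difference of the $i$th and $j$th unit vectors, reading the $0$th as zero. Then $p_j$ is an additional edge from $0$ to $j$. Each edge of a cut is colored by its end on the side away from $0$, and $J_\phi$ is the parking function ideal of \cite{PS}.

\begin{example}\label{ex:bowtie1}
Take the graph with edges $01,02,12,03,04,34$, formed by two triangles that meet at $0$. After the $p_j$ are deleted as in \cref{prop:closure}, we get
\[
J_\phi=(y_1^2,\,y_1y_2,\,y_2^2,\,y_3^2,\,y_3y_4,\,y_4^2).
\]
The $h$-vector of the cographic matroid is $(1,4,4)$.
\end{example}

\subsection{Transversal matroids}
Suppose each $e\in E$ is given a set $\Gamma(e)\subset\{1,\dots,d\}$, with $\Gamma(p_j)=\{j\}$. Let $M$ be the transversal matroid whose independent sets are those that can be matched into $\{1,\dots,d\}$. It is represented over a field of rational functions by the vectors $v_e$ whose $j$th coordinate is an indeterminate $z_{ej}$ if $j\in\Gamma(e)$, and is zero otherwise.

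Fix a monomial order and write $\ini$ for the leading monomial. Extend $\ini$ multiplicatively to rational functions, and regard $\ini(0)$ as smaller than every monomial. If $u$ is a normal vector of $H$ and $e\notin H$, define $\phi_H(e)$ to be the index $j$ that maximizes $\ini((v_e)_ju_j)$. Rescaling $u$ does not affect the comparison. We may therefore take $u$ to be the vector of signed maximal minors of a basis of $H$. This vector involves no variable $z_{ej}$, so the maximizing index is unique.

\begin{proposition}\label{prop:transversal}
This defines a coloring framed by $P$.
\end{proposition}
\begin{proof}
Property (F1) holds because $p_j\in H$ if and only if $u_j=0$. By Hall's theorem a circuit $C$ is supported on $|C|-1$ coordinates, so it spans a coordinate subspace. For $H$ as in (F2), the restriction of $u$ to these coordinates is determined up to a scalar, and (F2) follows.

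Suppose the pencil at a flat $G$ is disconnected. For $f\notin G$, abbreviate $\phi_{\cl(G+f)}$ to $\phi_f$. Say that $e$ \emph{separates} $f$ and $g$ if $\phi_f(e)$ and $\phi_g(e)$ are both defined and are different. Choose $f$ and $g$ in different components with as few separating elements as possible, and let $e$ be one such element. We claim that
\begin{equation}\label{eq:between}
\text{for every $h\notin\cl(G+e)$, either $\phi_e(h)=\phi_f(h)$ or $\phi_e(h)=\phi_g(h)$,}
\end{equation}
where each alternative includes the assertion that its right side is defined.

Fix a basis $I$ of $G$, and let $u^f$ and $u^g$ be the vectors of signed maximal minors of $I+f$ and $I+g$. Put
\[
w=\langle v_e,u^g\rangle\,u^f,\qquad w'=-\langle v_e,u^f\rangle\,u^g,\qquad u=w+w'.
\]
These are normal vectors of $\cl(G+f)$, $\cl(G+g)$ and $\cl(G+e)$. The leading monomial of a nonzero coordinate of $w$ involves exactly one variable $z_{ei}$, and it has $i=\phi_g(e)$. For $w'$ it has $i=\phi_f(e)$. The leading terms cannot cancel, so
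\[
\ini(u_j)=\max(\ini(w_j),\ini(w'_j))\quad\text{for all $j$.}
\]
Let $j=\phi_e(h)$, and assume by symmetry that $\ini(u_j)=\ini(w_j)$. Then $j$ is also the unique index maximizing $\ini((v_h)_jw_j)$. Hence $\langle v_h,w\rangle\neq0$ and $\phi_f(h)=j$. This proves \eqref{eq:between}.

By \eqref{eq:between}, any element that separates $e$ from $f$, or $e$ from $g$, also separates $f$ from $g$. The element $e$ itself separates neither of the first two pairs. By minimality, $e$ lies in the component of $f$ and in the component of $g$, a contradiction. Thus (C1) holds.
\end{proof}

\section{Truncating a Framed Coloring}\label{sec:truncation}
We now come to the construction that removes a color. The verification is an argument about points and lines in a matroid of rank three, which we illustrate before giving it in full.

\subsection{The construction}
Let $d\geq2$, and let $\phi$ be a coloring of $M$ framed by $P$. Fix $k$ with $1\leq k\leq d$ and put $F=\cl\{p_1,\dots,p_k\}$. For a hyperplane $L$ of $M$, define
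\[
i(L)=\min\{j:p_j\notin L\}.
\]

\begin{definition}\label{def:psi}
Define functions $\psi$ for the two kinds of hyperplanes of $T_FM$ in \cref{prop:flats} as follows.
\begin{enumerate}
\item If $H$ is a hyperplane of $M$ containing $F$, then $\psi_H=\phi_H$.
\item Let $X$ be a flat of corank two in $M$ with $\rk(X\cup F)=d$, and let $e\notin X$. Put $i=i(\cl(X+e))$ and $H=\cl(X+p_i)$. Then $H$ is a hyperplane of $M$ not containing $e$, and we set
\[
\psi_X(e)=\begin{cases}\phi_H(e)&\text{if }\phi_H(e)\neq1,\\ i&\text{if }\phi_H(e)=1.\end{cases}
\]
\end{enumerate}
\end{definition}

The color $1$ is never used. Indeed, in case (1), and in case (2) with $i=1$, we have $p_1\in H$ and (F1) applies.

\begin{theorem}\label{thm:truncation}
The functions $\psi$ form a coloring of $T_FM$ with colors $2,\dots,d$.
\end{theorem}

\subsection{Proof outline and examples}
For a connected graph with terminals $0,1,\dots,k$, the rule is explicit. A cut with all the terminals on one side is colored as before. The other cocircuits come from partitions of the vertices into three connected parts $V_0,V_1,V_2$ that each contain a terminal. List the parts in order of their least elements. An edge between two parts is colored by its end in the later part, except that the color $1$ is changed to $\min V_2$.

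\begin{example}
We continue \cref{ex:bowtie1}, making every vertex a terminal. The partitions $012|3|4$ and $034|1|2$ give the cubics $y_3y_4^2$ and $y_2^3$. The other nine hyperplanes consist of one edge from each triangle, and they give the following quartics.
\[
\begin{array}{c|ccc}
 & 03 & 04 & 34\\ \hline
01 & y_2^2y_4^2 & y_2^2y_3^2 & y_2^2y_3y_4\\
02 & y_4^4 & y_3^4 & y_3^3y_4\\
12 & y_2y_4^3 & y_2y_3^3 & y_2y_3^2y_4
\end{array}
\]
These are all the quartics divisible by neither cubic. The standard monomials of $J_\psi$ are the divisors of the remaining eight cubics, and the $h$-vector is $(1,3,6,8)$.
\end{example}

\begin{example}\label{ex:K4}
Take the complete graph on $\{0,1,2,3\}$ with $p_j=0j$ and $k=3$. Its truncation has rank two, so there is a single pencil. The row $X$ below lists the values of $\psi_X$, with bold type where a $1$ has been replaced.
\[
\begin{array}{c|cccccc}
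X & 02&12&01&23&13&03\\ \hline
02 & & \mathbf{3}&\mathbf{3}&3&3&3\\
12 & 2& &\mathbf{3}&3&3&3\\
01 & 2&2& &3&3&3\\
23 & 2&2&\mathbf{2}& &3&3\\
13 & 2&2&\mathbf{2}&2& &3\\
03 & 2&2&\mathbf{2}&2&\mathbf{2}&
\end{array}
\]
Consecutive rows agree. To see where this path comes from, consider the three lines of $M$ through the point $01$, which are $\{01,02,12\}$, $\{01,23\}$ and $\{01,13,03\}$. The steps from $02$ to $12$ and from $13$ to $03$ stay within a line. The step from $23$ to $13$ passes between two lines that agree under $\phi$. The remaining line is the one spanned by $p_1$ and $p_2$. It replaces the color $1$ differently from the other two, and it is joined to them through the point $01$ itself.
\end{example}

The general proof has the same three steps. We connect the points on each line through a distinguished point, then connect all of these lines but one, and finally attach the exceptional line.

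\subsection{Proof of the main theorem}
Fix a flat $G$ of corank three in $M$ with $\rk(G\cup F)\geq d-1$. Call the flats of $M$ containing $G$ of coranks two and one \emph{points} and \emph{lines}, respectively. Define
\begin{align*}
a&=\min\{j:p_j\notin G\}, & A&=\cl(G+p_a),\\
b&=\min\{j:p_j\notin A\}, & L_0&=\cl(A+p_b),\\
c&=\min\{j:p_j\notin L_0\}.
\end{align*}
Then $a<b\leq k$ and $b<c$. For a line $L$ we have
\begin{equation}\label{eq:index}
i(L)=\begin{cases}a&\text{if }A\not\subset L,\\ b&\text{if }A\subset L\neq L_0,\\ c&\text{if }L=L_0.\end{cases}
\end{equation}
By \cref{prop:flats}, $G$ has corank two in $T_FM$. If $c\leq k$, the hyperplanes of $T_FM$ containing $G$ are all the points. If $c>k$, they are $L_0$ and the points not on $L_0$. Let $\mathcal{G}$ be the graph on these hyperplanes that records agreement under $\psi$. Our task is to show that $\mathcal{G}$ is connected. Note that $p_1\in A$, so $\phi_L$ omits the color $1$ for every line $L$ through $A$.

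\begin{lemma}\label{lem:constant}
The coloring $\phi$ has the following properties.
\begin{enumerate}
\item If $p\in P\setminus G$ and $e\in\cl(G+p)\setminus G$, then $\phi_{L'}(e)$ is the same for all lines $L'$ not containing $e$.
\item Let $L$ be a line through $A$ that has at least three points or equals $L_0$. If $e\in L\setminus A$, then $\phi_{L'}(e)$ is the same for all lines $L'\neq L$ through $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a basis of $G$. In (1), the case $e=p$ is (F1). Otherwise $I+e+p$ contains a circuit through $e$ and $p$, and we apply (F2) with $f=p$.

In (2), suppose first that $L$ has at least three points. Choose $f\in L$ outside both $A$ and $\cl(G+e)$. The circuit $C$ in $I+p_a+e+f$ contains $p_a$, $e$ and $f$, because any two of these are independent over $G$. Since $C\setminus\{e,f\}\subset A$, the claim follows from (F2). If $L=L_0$ has only two points, then $e\in\cl(G+p_b)$ and (1) applies.
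\end{proof}

\begin{lemma}\label{lem:line}
Let $L$ be a line through $A$, and assume that $L\neq L_0$ or $c\leq k$.
\begin{enumerate}
\item For every point $X\neq A$ on $L$, we have $\psi_X=\phi_L$ on $E\setminus L$.
\item The points of $L$ other than $A$ induce a connected subgraph of $\mathcal{G}$.
\item One of these points, $X_L$, satisfies $\psi_{X_L}(e)=\phi_{L'}(e)$ for every $e\in L\setminus(A\cup X_L)$ and every line $L'\neq L$ through $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e\notin L$, then the line $\cl(X+e)$ does not contain $A$. By \eqref{eq:index}, the hyperplane used to define $\psi_X(e)$ is $\cl(X+p_a)=L$. Since $\phi_L$ omits the color $1$, this proves (1).

Put $p=p_{i(L)}$, so that $p\notin L$. Restrict the pencil of $\phi$ at $\cl(G+p)$ to the set $L\setminus G$. The result is connected by \cref{lem:pencil}(1). It has one class for each point $X$ on $L$, with function
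\[
\chi_X(e)=\phi_{\cl(X+p)}(e),\qquad e\in L\setminus X.
\]
On $L\setminus X$, the function $\psi_X$ is obtained from $\chi_X$ by replacing $1$ with $i(L)$. Together with (1), this shows that two points other than $A$ that agree under $\chi$ also agree under $\psi$. By \cref{lem:constant}(1), the class of $A$ satisfies the hypothesis of \cref{lem:pencil}(2). This proves (2).

Choose $X_L\neq A$ agreeing with $A$ under $\chi$. If $e\in L\setminus(A\cup X_L)$, then $L$ has at least three points, and \cref{lem:constant}(2) gives
\[
\chi_{X_L}(e)=\chi_A(e)=\phi_{\cl(A+p)}(e)=\phi_{L'}(e).
\]
This color is not $1$, so it equals $\psi_{X_L}(e)$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:connected}
The graph $\mathcal{G}$ is connected.
\end{lemma}
\begin{proof}
The lines through $A$ are the classes of the pencil of $\phi$ at $A$. By \cref{lem:constant}(2) and \cref{lem:pencil}(2), its graph remains connected when $L_0$ is removed.

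Let $L$ and $L'$ be distinct lines through $A$, both different from $L_0$, that agree under $\phi$. We check that $X_L$ and $X_{L'}$ agree under $\psi$. Outside $L\cup L'$, this is \cref{lem:line}(1). On $L\setminus(A\cup X_L)$, both functions equal $\phi_{L'}$ by parts (1) and (3) of that lemma, and the same holds with the lines interchanged. For $e\in A\setminus G$, both values are obtained from the color in \cref{lem:constant}(1) by replacing $1$ with $i(L)=i(L')=b$. In view of \cref{lem:line}(2), all the points not on $L_0$ therefore lie in one component of $\mathcal{G}$.

Now choose a line $L\neq L_0$ through $A$ that agrees with $L_0$ under $\phi$. Parts (1) and (3) of \cref{lem:line} give
\begin{equation}\label{eq:attach}
\psi_{X_L}=\phi_{L_0}\quad\text{on }E\setminus(L_0\cup X_L).
\end{equation}
If $c>k$, the only remaining vertex of $\mathcal{G}$ is $L_0$. Since $\psi_{L_0}=\phi_{L_0}$, it is adjacent to $X_L$ by \eqref{eq:attach}.

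Suppose $c\leq k$, so that the remaining vertices are the points on $L_0$. From \eqref{eq:index} and \cref{lem:constant}(2) we find
\[
\psi_A(e)=\begin{cases}\phi_{L_0}(e)&\text{if }e\notin L_0,\\ \phi_{\cl(A+p_c)}(e)=\phi_L(e)&\text{if }e\in L_0\setminus A.\end{cases}
\]
By \eqref{eq:attach} and \cref{lem:line}(1), $A$ is adjacent to $X_L$. By parts (1) and (3) of \cref{lem:line} for the line $L_0$, it is also adjacent to $X_{L_0}$. Part (2) of that lemma connects $X_{L_0}$ to the rest of the points on $L_0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:truncation}]
Consider a flat of corank two in $T_FM$. If it contains $F$, the pencil of $\psi$ there is a pencil of $\phi$. Otherwise it is one of the flats $G$ treated in \cref{lem:connected}. This proves (C1).

For (C2), let $2\leq j\leq d$. If $j>k$, then $H=\cl(P-p_j)$ contains $F$, and $\psi_H$ is constant with value $j$. If $j\leq k$, take $X=\cl(P\setminus\{p_1,p_j\})$. For $e\notin X$, the index $i$ in \cref{def:psi} is $1$ or $j$. In the first case $H=\cl(P-p_j)$ and $\phi_H(e)=j$. In the second case $H=\cl(P-p_1)$ and $\phi_H(e)=1$, which is replaced by $j$. Thus $\psi_X$ is constant with value $j$.
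\end{proof}

\begin{proof}[Proof of the main theorem]
Series extension is dual to parallel extension, and there is nothing to prove if $N^*$ has rank zero. By \cref{thm:criterion,prop:closure}, it suffices to exhibit $N^*$, for $N$ in one of the three families, as a spanning restriction of a matroid with a coloring.

For (1), number the vertices $0,\dots,d$ so that the terminals are $0,\dots,k$. Let $M$ be the graphic matroid with the edges $p_1,\dots,p_d$ added. A set of original edges spans $T_FM$ exactly when it forms a connected spanning subgraph, or a spanning subgraph with two components that each contain a terminal. Hence $N^*$ is a spanning restriction of $T_FM$, which has a coloring by \cref{prop:gain,thm:truncation}.

For (2), delete rows of the matrix until its rows are independent. This changes neither the matroid nor the condition on signs. Adjoin the unit vectors, and apply the same two results with $k=d$.

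For (3), write $N^*=M_0/s$ with $M_0$ transversal of rank $d$. Choose a presentation of $M_0$ by $d$ sets, giving $\Gamma(e)\subset\{1,\dots,d\}$ for each element $e$. Let $M$ be obtained by removing $s$ and adjoining $p_1,\dots,p_d$. If $s$ is a loop, then $N^*$ is a spanning restriction of $M$ and \cref{prop:transversal} applies. Otherwise, renumber so that $\Gamma(s)=\{1,\dots,k\}$. A set $I+s$ is a basis of $M_0$ exactly when $I+p_j$ is a basis of $M$ for some $j\leq k$. By \cref{prop:flats}, $N^*$ is a spanning restriction of $T_FM$, which has a coloring by \cref{prop:transversal,thm:truncation}.
\end{proof}

\section{An Obstruction to Iteration}\label{sec:obstruction}
The coloring $\psi$ need not be framed, so \cref{thm:truncation} cannot simply be applied again. The next result shows that no other choice of colors would allow us to continue indefinitely.

\begin{theorem}\label{thm:obstruction}
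For all sufficiently large $m$, the truncation of $M(K_{m+1})$ to rank four has no coloring. There is also a transversal matroid of corank four whose dual has no coloring.
\end{theorem}
\begin{proof}
We use only the following property of a matroid $M$ of rank four. It has a set $Q$ of $m$ elements, any four of which form a basis. Moreover, for distinct $p,q\in Q$ there is an element $v$ such that $\{p,q,v\}$ is a circuit, and such that $v$ forms a basis with any three elements of $Q$ that do not include both $p$ and $q$.

For the complete graph, let $Q$ be the set of edges at one vertex. For the second statement, form a directed graph on $Q$ with four sinks and an arc from every other element of $Q$ to every sink. For each pair $p,q$, add a vertex $v$ with arcs to $p$ and $q$. The sets that can be linked into the sinks by disjoint paths form a strict gammoid with the stated property, and its dual is transversal \cite{IP}.

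Suppose $M$ has a coloring, and write $\phi_{xyz}$ for $\phi_{\cl\{x,y,z\}}$. Order $Q$ linearly. By \cref{thm:criterion}(3), each subset of $Q$ of size four, read in increasing order, determines an ordering of the four colors. For large $m$, Ramsey's theorem gives five elements $a<p<c<q<b$ whose subsets of size four all determine the same ordering. Name the colors so that this ordering is $1,2,3,4$. Let $v$ be the element associated with $p$ and $q$.

In the basis $\{a,p,c,q\}$, the elements $a$ and $c$ have colors $1$ and $3$. Since $\{p,q\}$ and $\{v,q\}$ have the same closure, they have these colors in the basis $\{a,v,c,q\}$ as well. Hence
\[
\{\phi_{acv}(q),\ \phi_{acq}(v)\}=\{2,4\}.
\]
On the other hand, $\phi_{acb}(q)=3$. Apply \cref{lem:pencil}(3) to the classes of $q$, $v$ and $b$ in the pencil at $\cl\{a,c\}$. We obtain $\phi_{acb}(v)=\phi_{acq}(v)\in\{2,4\}$.

In the same way, $c$ and $b$ have colors $2$ and $4$ in both $\{p,c,q,b\}$ and $\{p,c,v,b\}$. Hence
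\[
\{\phi_{cbv}(p),\ \phi_{cbp}(v)\}=\{1,3\},
\]
while $\phi_{acb}(p)=2$. Apply \cref{lem:pencil}(3) to the classes of $p$, $v$ and $a$ in the pencil at $\cl\{c,b\}$. We obtain $\phi_{acb}(v)=\phi_{cbp}(v)\in\{1,3\}$, a contradiction.
\end{proof}

This is an obstruction to colorings only. It does not show that the $h$-vectors in question fail to be pure $O$-sequences.

\section{Questions}\label{sec:questions}
Our results leave the following problems open.
\begin{enumerate}
\item \Cref{thm:obstruction} uses a large number of truncations. Does the second truncation of every graphic matroid have a coloring? Does every contraction of a transversal matroid by two elements have one?
\item A coloring gives a single formula for all series extensions of a matroid. Can Stanley's conjecture be proved for gammoids by letting the construction depend on the sizes of the series classes?
\end{enumerate}

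\end{document}
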